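\documentclass[10pt]{report}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,slashed}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Eg}{\mathfrak{E}}
\newcommand{\sD}{\slashed D}
\newcommand{\tY}{\widetilde Y}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Rea}{\operatorname{Re}}
\newtheorem{thh}{Theorem}[section]
\newtheorem{prop}[thh]{Proposition}
\newtheorem{lemma}[thh]{Lemma}
\newtheorem{coro}[thh]{Corollary}
\newtheorem{de}[thh]{Definition}

\title{Coercivity of the Seiberg-Witten map on 4-manifolds with periodic ends,
without curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

We study the coercivity of the Seiberg-Witten map on a $\mathrm{Spin}^c$ 4-manifold whose ends are modelled on infinite cyclic covers $\tY_e\to Y_e$. Veloso proved this property when each $Y_e$ has non-negative scalar curvature and satisfies three topological conditions.

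Our first result removes the curvature condition and identifies the optimal topological ones. An end-periodic metric, a base connection and weights for which the map is coercive exist if and only if $b_1(\tY_e)<\infty$ and $c_1^2[Y_e]\leq\sigma(Y_e)$ for every end. For spin ends the equations need not be perturbed.

Next we treat an arbitrary end-periodic metric. We show that the map is coercive on a subspace of finite codimension if and only if its linear part satisfies Taubes's injectivity condition. Under Veloso's topological conditions we determine exactly when the codimension can be taken to be zero.

Finally we obtain compactness results and cohomotopy classes. We show that, for small weights, the codimension required can be arbitrarily large, even on $\R^4$.

\medskip\noindent
Keywords: 4-manifold, periodic end, Seiberg-Witten map, coercivity, cohomotopy invariant.

\medskip\noindent
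AMS classification: 53C27, 57R57, 58D27, 58J05.

\tableofcontents

\chapter{Introduction}

\section{The Seiberg-Witten map}

On a closed 4-manifold, the monopole equations of \cite{W} have compact moduli spaces. The cohomotopy invariants of Bauer-Furuta \cite{BF} and Okonek-Teleman \cite{OT} rest on a stronger property, called coercivity: after gauge fixing, a bound on the left hand side of the equations gives a bound on the configuration. We begin by formulating this property on manifolds with periodic ends.

Let $\Eg$ be a finite set. For $e\in\Eg$ let $\tY_e\to Y_e$ be a connected infinite cyclic cover of a closed oriented 4-manifold. Put $\tY:=\coprod_e\tY_e$, and let $T:\tY\to\tY$ generate the deck group of each component. Fix a smooth function $\tau$ with $\tau\circ T=\tau+1$ and with $0$ as a regular value. A \emph{4-manifold with periodic ends} is a connected oriented manifold $X$ obtained by gluing a compact manifold to $\{\tau\geq0\}\subset\tY$ along $\{\tau=0\}$. The manifolds of \cite{T} and \cite{V} are of this form. We extend $\tau$ to $X$, with values in $(-1,0)$ on the interior of the compact piece. An object on $X$ is \emph{end-periodic} if on $\{\tau\geq 0\}$ it is pulled back from the $Y_e$.

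Fix an end-periodic $\mathrm{Spin}^c$ structure $\s$, modelled on structures $\s_e$, an end-periodic metric $g$, and an end-periodic $\mathrm{Spin}^c$ connection $A_0$. We denote by $\Sigma^\pm$ the spinor bundles and by $\Gamma$ the Clifford multiplication, normalized as in \cite{KM}. Put
$$q(\phi):=\Gamma^{-1}(\phi\otimes\bar\phi)_0,\qquad P:=(d^*,d^+),\qquad \sD:=\sD_{A_0}.$$
On $X$ and on $\tY$ let $L^{2,w}_k$ be the space with norm $\|u\|_{k,w}:=\|e^{w\tau}u\|_{L^2_k}$. We give forms and spinors separate weights $w$ and $\nu$. Throughout, $0<w\leq\nu$ and $k\geq2$. Put
$$E_k:=L^{2,w}_k(i\Lambda^1)\times L^{2,\nu}_k(\Sigma^+),\qquad
F_{k-1}:=L^{2,w}_{k-1}(i\Lambda^0\oplus i\Lambda^2_+)\times L^{2,\nu}_{k-1}(\Sigma^-),$$
and define $E_1$ in the same way. The Seiberg-Witten map, with the gauge fixing included, is
$$SW:E_k\to F_{k-1},\qquad SW(a,\phi)=\big(d^*a,\ d^+a-q(\phi),\ \sD_{A_0+a}\phi\big).$$
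If $F_A$ is the curvature of $A=A_0+a$ on the determinant line, the middle component is $\frac12(F_A^++\eta)-q(\phi)$ with $\eta=-F_{A_0}^+$. When $A_0$ is ASD on the ends, $\eta$ has compact support and does not affect coercivity. We then call the map \emph{unperturbed}. Otherwise $\eta$ is an end-periodic perturbation.

Let $\Hh^1_w$ be the kernel of $P$ on $L^{2,w}_k(X,i\Lambda^1)$. When it is finite dimensional, let $\pi$ be the $L^2$-orthogonal projection onto it.

\begin{de}
The map $SW$ is \emph{coercive in codimension $N$} if $\dim\Hh^1_w<\infty$ and there is a bounded $\C$-linear map $\Lambda:L^{2,\nu}_k(\Sigma^+)\to\C^N$ such that the sets
$$\big\{(a,\phi)\in E_k\ \big|\ \|SW(a,\phi)\|_{F_{k-1}}+|\pi a|+|\Lambda\phi|\leq c\big\},\qquad c>0,$$
are bounded. It is \emph{coercive} if this holds with $N=0$.
\end{de}

\section{Earlier work on periodic ends}

Gauge theory on these manifolds originates with Taubes \cite{T}, who treated the ASD equation. The Seiberg-Witten map was studied by Veloso \cite{V} under the following assumptions on every end, where $W_e$ is the period of $\tY_e$ in Taubes's sense:
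\begin{enumerate}
\item[(V1)] $b_+(Y_e)=0$ and $H_1(W_e,\Z)$ is torsion;
\item[(V2)] $c_1(\s_e)^2+b_2(Y_e)=0$;
\item[(V3)] the scalar curvature of $Y_e$ is non-negative.
\end{enumerate}
His main theorem is the coercivity of the unperturbed map, for small $w=\nu$, on the slice $a\in\Hh^1_w\oplus\V$, where $\V:=d^*L^{2,w}_{k+1}(i\Lambda^2_+)$. By Mayer-Vietoris, (V1) implies $b_1(\tY_e)=0$. Given (V1), condition (V2) says that $c_1(\s_e)^2=\sigma(Y_e)$.

J. Lin \cite{JL} proved a compactness theorem for ends modelled on a homology $S^1\times S^3$ which has positive scalar curvature and a rational homology sphere as a cross-section. Under the same kind of assumptions, Konno and Taniguchi obtained $10/8$-type inequalities \cite{KT1} and a relative Bauer-Furuta invariant \cite{KT2}. D. Lin \cite{DL} treated scalar-flat ends with $b_1(\tY_e)=b_+(Y_e)=0$.

All these results prescribe the sign of the scalar curvature. This excludes many ends altogether, for instance those modelled on $S^1\times M$ with $M$ hyperbolic. The introduction of \cite{JL} singles out the search for a more general compactness hypothesis as a major difficulty of the subject. On a cylinder the equations are a gradient flow, which provides energy bounds. A general periodic end has no such structure. We are led to the following

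\medskip\noindent
{\bf Question:} {\it Which periodic ends carry a coercive Seiberg-Witten map? What remains of coercivity for an arbitrary end-periodic metric?}

\section{The results}

Our first theorem answers the first part of the question.

\begin{thh}\label{A}
Let $(X,\s)$ be a $\mathrm{Spin}^c$ 4-manifold with periodic ends. The following are equivalent:
\begin{enumerate}
\item $b_1(\tY_e)<\infty$ and $c_1(\s_e)^2\leq\sigma(Y_e)$ for every $e\in\Eg$.
\item There exist an end-periodic pair $(g,A_0)$ and weights $0<w\leq\nu$ for which $SW$ is coercive.
\end{enumerate}
When these hold, $g$, $A_0$, $w$ can be chosen so that $SW$ is coercive for all $k\geq2$ and all large $\nu$ outside a discrete set. If all the $\s_e$ come from spin structures, $A_0$ can be taken to be the spin connection on the ends, so that the map is unperturbed. If all the $b_1(\tY_e)$ vanish, $w$ can be any sufficiently small positive number.
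\end{thh}

For example, every spin rational homology $S^1\times S^3$ satisfies the first condition, whatever its cross-sections are. So does every spin mapping torus. The metrics in the theorem have a long neck in each period. For non-spin ends we use a generic $A_0$, and we do not claim that it can be chosen ASD.

For an arbitrary metric we need two more notions. Let $L$ be $P$ (complexified) or $\sD$. A number $\xi\in\C^*$ is a \emph{multiplier} of $L$ if $Lu=0$, $T^*u=\xi u$ has a non-zero solution on $\tY$. A weight $w$ is \emph{regular} for $L$ if no multiplier has modulus $e^{-w}$. The pair $(w,\nu)$ is \emph{regular} if $w$ is regular for $P$ and $\nu$ is regular for $\sD$. Put also
$$\K_{w,\nu}:=\big\{(a,\phi)\text{ smooth on }\tY\ \big|\ SW(a,\phi)=0,\ \|a\|_{1,w}+\|\phi\|_{1,\nu}<\infty\big\}.$$
These monopoles decay as $\tau\to+\infty$. They are not required to have a limit, or finite energy, as $\tau\to-\infty$.

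\begin{thh}\label{B}
For any end-periodic $(X,\s,g,A_0)$ the following are equivalent:
\begin{enumerate}
\item The pair $(w,\nu)$ is regular.
\item $SW$ is coercive in some finite codimension $N$.
\end{enumerate}
One can choose $N$ depending only on the weights and on the data on the $Y_e$. If $(w,\nu)$ is regular and $\K_{w,\nu}=\{0\}$, then $SW$ is coercive.
\end{thh}

This theorem has no topological or curvature hypothesis, and it includes the unperturbed maps for all $\mathrm{Spin}^c$ structures. The next statement relates it to \cite{V}.

\begin{thh}\label{C}
\begin{enumerate}
\item Suppose that, for every $e$, we have $b_1(\tY_e)<\infty$, the connection $A_0$ is ASD on $Y_e$, and the metric of $Y_e$ is conformal to one with non-negative scalar curvature. Then $SW$ is coercive whenever $w$ and $\nu$ avoid a closed discrete subset of $\R$. In particular it is coercive for all small $w=\nu>0$.
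\item Suppose that $b_+(Y_e)=b_1(\tY_e)=0$ for every $e$. Let $(g,A_0)$ be arbitrary and let $w>0$ be sufficiently small. Then $SW$ is coercive if and only if $\nu$ is regular for $\sD$ and $\K_{w,\nu}=\{0\}$. The same criterion holds for its restriction to $\V\times L^{2,\nu}_k(\Sigma^+)$.
\end{enumerate}
\end{thh}

The first part contains Veloso's theorem. The second part gives, under (V1), the necessary and sufficient condition which replaces (V3).

\begin{coro}\label{proper}
If $SW$ is coercive in codimension $N$, then the map $(SW,\pi,\Lambda)$ is proper on $E_k$. In particular all its fibers are compact.
\end{coro}

In Chapter \ref{coho} we obtain cohomotopy classes without (V3). We also show that for small weights the codimension in Theorem \ref{B} has no bound in terms of the topology.

The proof of Theorem \ref{B} is a concentration argument. A divergent sequence with bounded image produces, after translation, a non-zero element of $\K_{w,\nu}$. Finitely many Fourier-Laplace coefficients of the spinor detect all such elements, and they are the components of $\Lambda$. For Theorem \ref{A} we show that, when the necks are long, the spinor of a monopole on $\tY$ cannot decay arbitrarily fast.

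Several tools are borrowed. The linear theory is that of \cite{T}, and our energy identity is a localized form of the one in \cite{KM}. On cylindrical ends, the use of the decay rate of the spinor goes back to Fr\o yshov \cite{F} and underlies the blow-up in \cite{KM}. Long necks in periodic ends, with a generic metric theorem at weight zero, appear in \cite{LRS}. Our genericity lemma adapts the arguments of Anghel \cite{An} and Maier \cite{Ma}. The frequency inequality in Section \ref{propag} is that of Agmon-Nirenberg \cite{AN}, and the points $t_n(\theta)$ used there imitate the central index of Wiman-Valiron theory.

\chapter{End-periodic operators}

In this chapter we collect the linear facts. Irrelevant positive constants will be denoted by $C$.

\section{Regular weights}

The following is a one-sided form of Taubes's criterion \cite[Lemma 4.3]{T}.

\begin{lemma}\label{lin}
Let $L$ be $P$ or $\sD$.
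\begin{enumerate}
\item The set of multipliers is either $\C^*$ or a closed discrete subset of $\C^*$. Hence, if one weight is regular, the non-regular weights form a closed discrete subset of $\R$.
\item If $w$ is regular, then for $u\in L^{2,w}_1$
\begin{align}
\|u\|_{1,w}&\leq C\|Lu\|_{0,w}&&\text{on }\tY,\label{linY}\\
\|u\|_{1,w}&\leq C\big(\|Lu\|_{0,w}+\|u\|_{L^2(\tau\leq1)}\big)&&\text{on }X.\label{linX}
\end{align}
\item If $w$ is not regular, then for all $\varepsilon,t>0$ there is an infinite dimensional space of smooth sections, with compact support in $\{\tau>t\}$, on which $\|Lu\|_{k-1,w}\leq\varepsilon\|u\|_{k,w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elliptic operator $L_z:=e^{z\tau}Le^{-z\tau}$ descends to $\coprod Y_e$. It has a kernel exactly when $e^{-z}$ is a multiplier.

(1) If $L_{z_0}:L^2_1\to L^2$ is injective, it has a bounded left inverse $G$. Then $GL_z$ is a holomorphic family of compact perturbations of the identity, invertible at $z_0$. By the analytic Fredholm theorem it is invertible outside a closed discrete set.

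(2) On the compact segment $z\in w+i[0,2\pi]$ we have $\|v\|_{L^2_1}\leq C\|L_zv\|_{L^2}$ uniformly. For compactly supported $u$ apply this to $v=\sum_j(T^j)^*(e^{z\tau}u)$. Parseval's formula and density give (\ref{linY}). A cut-off and the interior elliptic estimate give (\ref{linX}).

(3) Let $u$ be a solution with a multiplier of modulus $e^{-w}$. For $0\neq\chi\in\mathscr C^\infty_c(1,2)$ put $u_n:=\chi(\tau/n)u$. For large $n$ we have $\|u_n\|_{k,w}\geq\sqrt n/C$ and $\|Lu_n\|_{k-1,w}\leq C/\sqrt n$. If $L=P$, replace $u_n$ by the larger of its two real components. As $n$ runs over the large powers of $2$ the supports are disjoint, and we take the span.
\end{proof}

By (\ref{linX}), Rellich's lemma and elliptic regularity, at a regular weight $L:L^{2,w}_m\to L^{2,w}_{m-1}$ has finite dimensional kernel and closed range on $X$ for all $m\geq1$. In particular
\begin{equation}\label{linP}
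\|a\|_{1,w}\leq C\big(\|Pa\|_{0,w}+|\pi a|\big)\qquad\text{on }X.
\end{equation}

\section{The topological conditions}

\begin{lemma}\label{top}
The operator $P$ has a regular weight if and only if $b_1(\tY_e)<\infty$ for all $e$. If $\sD$ has a regular weight, then $c_1(\s_e)^2\leq\sigma(Y_e)$ for all $e$.
\end{lemma}

\begin{proof}
Let $|\xi|=1$. A form with $T^*a=\xi a$ is a form on $Y_e$ with values in a flat unitary line bundle $\C_\xi$. By Stokes's theorem $d^+a=0$ implies $da=0$, so the solutions of $Pa=0$ are the harmonic representatives of $H^1(Y_e,\C_\xi)$.

For $\xi\neq1$, the Wang sequence identifies this group with the dual of $H/(T-\xi)H$, where $H:=H_1(\tY_e,\C)$. The module $H$ is finitely generated over the principal ideal domain $\C[T^{\pm1}]$. If $\dim H=\infty$, it has a free summand and the quotient never vanishes. If $\dim H<\infty$, the quotient vanishes for all but finitely many $\xi$. The first claim now follows from Lemma \ref{lin} (1).

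For the second, $\sD_z$ has index $\frac18(c_1(\s_e)^2-\sigma(Y_e))$ on $Y_e$ for every $z$, and an injective operator has index at most $0$.
\end{proof}

\chapter{Coercivity for an arbitrary metric}

In this chapter we prove Theorems \ref{B} and \ref{C}. For $j\in\Z$ put $U_j:=\{|\tau-j|<1\}$, in $X$ or in $\tY$. By periodicity, the constants in local estimates on the $U_j$ do not depend on $j$.

\section{A local energy identity}

\begin{lemma}\label{loc}
Let $U\Subset U'$ be relatively compact smooth domains in a Riemannian $\mathrm{Spin}^c$ 4-manifold with a smooth base connection. Let $x=(a,\phi)\in L^2_k(U')$.
\begin{enumerate}
\item $\|\phi\|^2_{L^4(U)}\leq C\big(\min\{1,\|\phi\|_{L^2(U')}\}+\|SW(x)\|_{L^2(U')}\big)$, with $C$ independent of $x$.
\item Bounds on $\|a\|_{L^2(U')}$ and $\|SW(x)\|_{L^2_{k-1}(U')}$ give a bound on $\|x\|_{L^2_k(U)}$.
\end{enumerate}
Moreover, if $SW(x)=0$ then $x$ is smooth.
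\end{lemma}

\begin{proof}
Put $A:=A_0+a$, $\psi:=\sD_A\phi$ and $\omega:=d^+a-q(\phi)$. The Weitzenb\"ock formula reads
$$\sD_A^*\sD_A=\nabla_A^*\nabla_A+R+\Gamma(d^+a),\qquad R:=\tfrac14s_g+\tfrac12\Gamma(F_{A_0}^+),$$
and $\langle\Gamma(q(\phi))\phi,\phi\rangle=\frac12|\phi|^4$. Let $f\in L^4_1$ be real with compact support in $U'$. Applying the integrated formula to $f\phi\in L^2_1$ gives
\begin{equation}\label{energy}
\begin{aligned}
\int f^2\Big(|\nabla_A\phi|^2+\frac{|\phi|^4}2\Big)=\int\Big(&f^2|\psi|^2+2f\Rea\langle\Gamma(df)\phi,\psi\rangle\\
&-f\langle df,d|\phi|^2\rangle-f^2\langle(R+\Gamma(\omega))\phi,\phi\rangle\Big).
\end{aligned}
\end{equation}
Let $0\leq\chi\leq1$ be a cut-off function supported in $U'$ and equal to $1$ near $\overline U$.

(1) Take $f=\chi^2$. Young's inequality gives
$$\int\chi^4|\phi|^4\leq C\int\chi^2|\phi|^2+C\int\chi^4(|\psi|^2+|\omega|^2).$$
The first term on the right is at most $C\|\phi\|^2_{L^2(U')}$. It is also at most $\frac12\int\chi^4|\phi|^4+C'$. This proves (1).

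(2) Take $f=\chi|\phi|$. Then
$$f\langle df,d|\phi|^2\rangle=2\chi^2|\phi|^2\big|d|\phi|\big|^2+2\chi|\phi|^3\langle d\chi,d|\phi|\rangle,$$
and the first summand has the favourable sign in (\ref{energy}). Using $|d|\phi||\leq|\nabla_A\phi|$ and $|\omega||\phi|^4\leq\varepsilon|\phi|^6+C_\varepsilon|\omega|^3$ we get
$$\int\chi^2\big(|\phi|^2|\nabla_A\phi|^2+|\phi|^6\big)\leq C\int_{\operatorname{supp}\chi}\big(|\phi|^4+|\psi|^4+|\omega|^3\big).$$
The right hand side is bounded, by (1) and $L^2_1\subset L^4$. Since $|\nabla q(\phi)|\leq C|\phi||\nabla_A\phi|$, the form $q(\phi)$ is bounded in $L^2_1$ near $\overline U$.

We now apply interior elliptic estimates, shrinking the neighbourhood of $\overline U$ each time. First $Pa$ is bounded in $L^2_1$, so $a$ is bounded in $L^2_2$. Then $\Gamma(a)\phi$ is bounded in $L^3$, so $\phi$ is bounded in $L^3_1$. Then $\Gamma(a)\phi$ is bounded in $L^2_1$, so $\phi$ is bounded in $L^2_2$. For $2\leq m<k$, the multiplications (\ref{mult}) of the Appendix turn an $L^2_m$ bound on $x$ into an $L^3_m$ bound, and then into an $L^2_{m+1}$ bound. This last step also shows that solutions are smooth.
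\end{proof}

\section{A concentration lemma}

In this section and the next, $(w,\nu)$ is regular. When we translate a section on $X$, we first restrict it to $\{\tau\geq0\}$ and extend it by zero to $\tY$.

\begin{lemma}\label{conc}
Let $x_n=(a_n,\phi_n)$ be a sequence of non-zero configurations of one of the following kinds:
\begin{enumerate}
\item[(a)] $x_n\in E_k$ on $X$, with $\|SW(x_n)\|_{F_{k-1}}+|\pi a_n|$ bounded and $\|x_n\|_{E_1}\to\infty$;
\item[(b)] $x_n\in\K_{w,\nu}$.
\end{enumerate}
Let $t_n$ be the least integer such that $\|a_n\|_{1,w}\leq e^{wt_n}$ and $\|\phi_n\|_{1,\nu}\leq e^{\nu t_n}$. Then
\begin{equation}\label{dom}
\|\phi_n\|_{L^4(U_{t_n+j})}\leq C\min\{1,e^{-\nu j}\}\qquad\text{for all }n,j,
\end{equation}
and a subsequence of $(T^{t_n})^*x_n$ converges in $L^2_{1,loc}(\tY)$ to an element $(a,\phi)$ of $\K_{w,\nu}$ with $\phi\neq0$.
\end{lemma}

\begin{proof}
The two bounds in (\ref{dom}) come from Lemma \ref{loc} (1) and from $L^2_1\subset L^4$.

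The translates have weighted norms at most $1$. In case (a) we have $t_n\to\infty$, so their domains exhaust $\tY$ and their images under $SW$ tend to $0$ in $L^2_{1,loc}$. In both cases Lemma \ref{loc} (2) bounds them in $L^2_{2,loc}$. A subsequence therefore converges, weakly in $L^2_{2,loc}$ and strongly in $L^2_{1,loc}$, to some $(a,\phi)\in\K_{w,\nu}$.

Suppose $\phi=0$. Put $\varphi_{n,j}:=\|\phi_n\|_{L^4(U_{t_n+j})}$ and $\alpha_{n,j}:=\|a_n\|_{L^4(U_{t_n+j})}$. Then $\varphi_{n,j}\to0$ for each $j$. The linear estimates give
\begin{equation}\label{two}
\|a_n\|_{1,w}\leq C\|q(\phi_n)\|_{0,w}+c,\qquad\|\phi_n\|_{1,\nu}\leq C\|\Gamma(a_n)\phi_n\|_{0,\nu}+c.
\end{equation}
In case (b) we can take $c=0$, by (\ref{linY}). In case (a) we can take $c$ independent of $n$, by (\ref{linP}), (\ref{linX}) and Lemma \ref{loc} (1). In both cases $ce^{-wt_n}\to0$ and $ce^{-\nu t_n}\to0$.

By (\ref{dom}) and dominated convergence,
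$$e^{-2wt_n}\|q(\phi_n)\|^2_{0,w}\leq C\sum_je^{2wj}\varphi_{n,j}^4\longrightarrow0.$$
Hence $\varepsilon_n:=e^{-wt_n}\|a_n\|_{1,w}\to0$. Since $0<w\leq\nu$, (\ref{dom}) also gives $e^{(\nu-w)j}\varphi_{n,j}\leq C$ for all $j\in\Z$. Therefore
$$e^{-2\nu t_n}\|\Gamma(a_n)\phi_n\|^2_{0,\nu}\leq C\sum_je^{2\nu j}\alpha_{n,j}^2\varphi_{n,j}^2\leq C\sum_je^{2wj}\alpha_{n,j}^2\leq C\varepsilon_n^2.$$
By (\ref{two}), $e^{-\nu t_n}\|\phi_n\|_{1,\nu}\to0$ as well. This contradicts the minimality of $t_n$.
\end{proof}

\section{A finiteness lemma}

For $\beta\in\mathscr C^\infty_c(\tY,\Sigma^+)$ and $|\xi|=e^{\nu/2}$ put
$$\lambda_{\xi,\beta}(\phi):=\sum_{j\in\Z}\xi^j\int_{\tY}\langle(T^j)^*\phi,\beta\rangle.$$
Suppose that
\begin{equation}\label{class}
\|\phi\|_{L^2(U_j)}\leq C\min\{1,e^{-\nu j}\}\qquad\text{for all }j.
\end{equation}
Then the $j$-th term is $O(e^{-\nu|j|/2})$. So the series converges, and it is continuous under $L^2_{loc}$ convergence with a uniform constant in (\ref{class}). Moreover
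\begin{equation}\label{equiv}
\lambda_{\xi,\beta}\big((T^t)^*\phi\big)=\xi^{-t}\lambda_{\xi,\beta}(\phi).
\end{equation}
The spinors of elements of $\K_{w,\nu}$ satisfy (\ref{class}), by Lemma \ref{loc} (1). So do the extensions by zero of spinors in $L^{2,\nu}(X)$, and $\lambda_{\xi,\beta}$ is a bounded functional on that space.

\begin{lemma}\label{fin}
There are finitely many such functionals $\lambda_1,\dots,\lambda_N$ with no common zero on $\K_{w,\nu}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\xi$ run over a countable dense subset of the circle, and $\beta$ over a countable family which separates the points of $L^2_{loc}$. Enumerate the resulting functionals as $\lambda_1,\lambda_2,\dots$. Suppose they all vanish on a spinor $\phi$ satisfying (\ref{class}). For each $\beta$ we then have an absolutely convergent Fourier series in $\xi$ which vanishes identically. Its constant term is $\int\langle\phi,\beta\rangle$, so $\phi=0$.

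If the lemma fails, for each $n$ there is $x_n\in\K_{w,\nu}\setminus\{0\}$ annihilated by $\lambda_1,\dots,\lambda_n$. By (\ref{equiv}) so are its translates. Lemma \ref{conc} (b) gives a limit with $\phi\neq0$. By (\ref{dom}) every $\lambda_i$ vanishes on this $\phi$, a contradiction.
\end{proof}

\section{Coercivity and compactness}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose $(w,\nu)$ is regular. Let $\Lambda:=(\lambda_1,\dots,\lambda_N)$ be given by Lemma \ref{fin}, with $N=0$ if $\K_{w,\nu}=\{0\}$. Its choice involves only $\tY$ and the weights. Let $x_n\in E_k$ be a sequence on which $SW$, $\pi$ and $\Lambda$ are bounded.

\medskip\noindent
{\it Step 1. The sequence is bounded in $E_1$.} Otherwise Lemma \ref{conc} (a) applies to a subsequence, with $t_n\to\infty$, and gives a non-zero limit $(a,\phi)\in\K_{w,\nu}$. By (\ref{dom}) and (\ref{equiv}),
$$|\Lambda\phi|=\lim|\Lambda((T^{t_n})^*\phi_n)|=\lim e^{-\nu t_n/2}|\Lambda\phi_n|=0.$$
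This contradicts the choice of $\Lambda$.

\medskip\noindent
{\it Step 2. The sequence is bounded in $E_k$.} By Step 1 and Lemma \ref{loc} (2), $\|x_n\|_{L^2_k(U_j)}\leq C$ for all $n,j$. Let $Q$ be the quadratic part of $SW$. Apply (\ref{ehr}) on each $U_j$ with $v=\phi_n$ and sum with weights, using $w\leq\nu$. For every $\varepsilon>0$ this gives
$$\|Q(x_n)\|_{F_{k-1}}\leq\varepsilon\|\phi_n\|_{k,\nu}+C_\varepsilon\|\phi_n\|_{0,\nu}.$$
The elliptic estimate for $(P,\sD)$ gives
$$\|x_n\|_{E_k}\leq C\big(\|SW(x_n)\|_{F_{k-1}}+\|Q(x_n)\|_{F_{k-1}}+\|x_n\|_{E_1}\big).$$
Taking $\varepsilon$ small finishes the step.

\medskip\noindent
{\it Step 3. The converse.} Suppose $SW$ is coercive in codimension $N$. If $w$ is not regular for $P$, Lemma \ref{lin} (3) gives $a_n$ with $\pi a_n=0$, $\|a_n\|_{k,w}=n$ and $\|SW(a_n,0)\|\leq1$. If $\nu$ is not regular for $\sD$, it gives $\phi_n$ with $\Lambda\phi_n=0$, $\|\phi_n\|_{k,\nu}=n$ and $\|\sD\phi_n\|_{k-1,\nu}\leq1$. As $2\nu>w$, we can place the support of $\phi_n$ so far out that $\|q(\phi_n)\|_{k-1,w}\leq1$. Both cases contradict coercivity.
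\end{proof}

\begin{proof}[Proof of Corollary \ref{proper}]
A sequence $x_n$ with convergent image is bounded. The map $Q$ is compact (see the Appendix), so $(P,\sD)x_n$ converges along a subsequence. By Theorem \ref{B} the weights are regular, so $(P,\sD)$ has closed range and finite dimensional kernel. Hence a further subsequence of $x_n$ converges.
\end{proof}

\section{The case of codimension zero}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Let $\hat g=u^2g$ have non-negative scalar curvature on $Y_e$. The map $\phi\mapsto\hat\phi:=u^{-3/2}\phi$ identifies the harmonic spinors of the two metrics \cite{H}.

If $\sD\phi=0$ and $T^*\phi=\xi\phi$ with $|\xi|=1$, the Weitzenb\"ock formula on $(Y_e,\hat g)$ shows that $\hat\phi$ is parallel. The parallel sections of $\Sigma^+$ on $\tY_e$ form a space of dimension at most $2$, so only finitely many such $\xi$ occur. By Lemmas \ref{lin} and \ref{top}, the non-regular weights of $\sD$ and of $P$ form a closed discrete set.

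Let $(w,\nu)$ be regular and $(a,\phi)\in\K_{w,\nu}$. In the metric $\hat g$ the curvature equation reads $\hat\Gamma(d^+a)=u(\hat\phi\otimes\bar{\hat\phi})_0$. Let $\chi_n:=\chi(\tau/n)$, where $\chi\in\mathscr C_c^\infty(\R)$ equals $1$ near $0$. The Weitzenb\"ock formula for $\chi_n^2\hat\phi$ gives
$$\int\chi_n^4|\hat\phi|^4\leq Cn^{-2}\int\chi_n^2|\hat\phi|^2\leq Cn^{-3/2}\Big(\int\chi_n^4|\hat\phi|^4\Big)^{1/2},$$
since the support of $\chi_n$ has volume $O(n)$. Letting $n\to\infty$ we get $\phi=0$, and then $a=0$ by (\ref{linY}). Theorem \ref{B} applies.

\medskip
(2) Small $w>0$ are regular for $P$. By Theorem \ref{B} and Step 3 of its proof, it remains to show that a non-zero $(a,\phi)\in\K_{w,\nu}$ prevents coercivity on $\V\times L^{2,\nu}_k$. By (\ref{linY}), such an element has $\phi\neq0$.

As in \cite[Section 2.3]{V}, consider the ASD complex of $Y_e$ twisted by $\C_\xi$, $|\xi|=1$. Its Euler characteristic is $1-b_1(Y_e)+b_+(Y_e)=0$. By the Wang sequence its groups $H^0$ and $H^1$ have the same dimension. So $H^2=0$, and $\Delta_+:=d^+d^*$ is invertible for each such $\xi$. By the transform used in Lemma \ref{lin}, $\Delta_+:L^2_2(\tY)\to L^2(\tY)$ is invertible. Hence $e^f\Delta_+e^{-f}$ is invertible, with uniformly bounded inverse, when $\sup(|df|+|\nabla df|)$ is small enough. For small $w$ this applies to $f=w\tau$ and to all the functions $f_j:=-w\sqrt{1+(\tau-j)^2}$.

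Let $\beta\in L^{2,w}_2$ solve $\Delta_+\beta=q(\phi)$. Then $P(a-d^*\beta)=0$, so $a=d^*\beta$. Since $f_j\leq w(\tau-j)$, we have $e^{f_j}\beta\in L^2_2$. By Lemma \ref{loc} (1),
$$\|\beta\|_{L^2_2(U_j)}\leq C\|e^{f_j}q(\phi)\|_{L^2}\leq C\qquad\text{for all }j\in\Z.$$
By Lemma \ref{loc} (2) and elliptic regularity, $\beta$ and $\phi$ are bounded with all their derivatives. It follows that they lie in $L^{2,w}_{k+1}$ and $L^{2,\nu}_k$ respectively.

Let $\chi$ vanish near $\{\tau\leq0\}$ and equal $1$ on $\{\tau\geq1\}$. On $X$ put
$$x_n:=\big(d^*(\chi\,(T^{-n})^*\beta),\ \chi\,(T^{-n})^*\phi\big)\in\V\times L^{2,\nu}_k(\Sigma^+).$$
Then $SW(x_n)$ is supported in $\{0\leq\tau\leq1\}$ and is bounded in $F_{k-1}$, while $\|x_n\|_{E_k}\to\infty$. Finally $\pi$ vanishes on $\V$, by integration by parts.
\end{proof}

\chapter{Ends with long necks}

In this chapter we prove Theorem \ref{A}. Until the last section we work with one cover $\tY\to Y$, and assume $b_1(\tY)<\infty$ and $c_1^2\leq\sigma(Y)$.

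The class of the cover is primitive, so it is dual to a connected non-separating hypersurface $M$. Let $W$ be the compact connected cobordism obtained by cutting $Y$ along $M$. Choose a metric and a connection $A_0$ which are products near $M$. For an integer $\ell\geq2$, inserting a neck $[1,\ell]\times M$ gives a manifold $Y_\ell$ diffeomorphic to $Y$.

The cover $\tY_\ell$ consists of copies $W_i$ of $W$, joined by the necks $[i\ell+1,(i+1)\ell]\times M$. Extend the neck coordinate to a smooth function $r$ with $r(W_i)=[i\ell,i\ell+1]$, in the same way for all $i$ and $\ell$. We may take $\tau=r/\ell$, since adding a periodic function to $\tau$ gives equivalent norms. Let $W_\infty$ be $W$ with two cylindrical ends attached. It also carries a function $r$, which tends to $-\infty$ on one end and to $+\infty$ on the other. For $t\in\Z$ put $V_t:=\{|r-t|<1\}$. On the cylindrical parts $\sD=\Gamma(dr)(\partial_r+B)$, where $B$ is a self-adjoint Dirac operator on $M$.

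Let $\ell_n\to\infty$ and $t_n\in\Z$. After passing to a subsequence, for every $R$ the regions $\{|r-t_n|\leq R\}\subset\tY_{\ell_n}$ are eventually copies of a fixed region in $Z$, where $Z=\R\times M$ or $Z=W_\infty$. We call $Z$ the \emph{limit at $t_n$}, and shift $r$ on $Z$ so that it corresponds to $r-t_n$.

\section{A genericity lemma}

\begin{de}
A number $\theta>0$ is a \emph{good rate} if, on $\R\times M$ and on $W_\infty$, the only solution of $\sD\phi=0$ with $\sup_{t\in\Z}e^{\theta t}\|\phi\|_{L^2(V_t)}<\infty$ is zero.
\end{de}

\begin{lemma}\label{gen}
Let $O$ be a ball with closure in the interior of $W$. After an arbitrarily small change of $A_0$ in $O$, there are arbitrarily large good rates. In the spin case one can instead change the metric in $O$, and let $A_0$ be its spin connection.
\end{lemma}

\begin{proof}
Let $\theta\notin\operatorname{Spec}B$, and expand in eigenvectors of $B$. On $\R\times M$, a solution as in the definition vanishes. On $W_\infty$ it lies in the kernel of
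$$\sD:e^{-\theta r}L^2_1\to e^{-\theta r}L^2.$$
This operator is conjugate to $\sD-\theta\Gamma(dr)$, which is Fredholm because $B-\theta$ is invertible. By the gluing formula for the index \cite[Chapter 3]{D}, its index is that of the same operator on $Y_\ell$, namely $\frac18(c_1^2-\sigma(Y))\leq0$.

The dimension of the kernel is upper semicontinuous in the parameter, which is the connection or the metric. We apply Baire's theorem to a sequence of rates tending to infinity. It is then enough to show, for one $\theta$, that the kernel vanishes on a dense set of parameters.

If this fails, the kernel has constant positive dimension on a non-empty open set. Take a parameter in that set, a non-zero $\phi$ in the kernel, and a non-zero $\psi$ in the cokernel, so that $\sD^*\psi=0$. By unique continuation their zero sets are nowhere dense. Along any smooth path of parameters, $\phi$ extends to a smooth family of kernel elements. Differentiating gives
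\begin{equation}\label{var}
\int\langle\dot{\sD}\phi,\psi\rangle=0\qquad\text{for every variation supported in }O.
\end{equation}

For connections, $\dot{\sD}=\Gamma(b)$ with $b$ an arbitrary imaginary 1-form in $O$. Where $\phi\neq0$, the vectors $\Gamma(b)\phi$ fill $\Sigma^-$. This contradicts (\ref{var}).

For metrics, choose the parameter so that its Weyl tensor is non-zero somewhere in $O$. Choose a small ball $O'\Subset O$ on whose closure the Weyl tensor, $\phi$ and $\psi$ have no zeros. A conformal change supported in $O$ preserves the dimension of the kernel for all metrics, so (\ref{var}) still holds after it. We may therefore assume $|\phi|=1$ on $O'$.

For a trace-free variation $h$, the formula of Bourguignon-Gauduchon \cite{BG} is $\dot{\sD}=-\frac14(L_h+L_h^*)$, where $L_h:=\sum h_{ij}\Gamma(e_i)\nabla_j$. By (\ref{var}), the trace-free part of the quadratic form
$$v\mapsto\Rea\langle\Gamma(v)\nabla_v\phi,\psi\rangle-\Rea\langle\Gamma(v)\phi,\nabla_v\psi\rangle$$
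vanishes on $O'$. Its trace vanishes by the Dirac equations. Now $\Sigma^\pm$ are quaternionic line bundles and $\sD$ is quaternion-linear. So the form also vanishes when $\phi$ is replaced by $\phi p$, for any $p\in\Hh$.

At a point of $O'$, identify the tangent space conformally with $\Hh$ by $\Gamma(v)\phi=\psi v$. Write $\nabla_v\phi=\phi\,\alpha(v)$ and $\nabla_v\psi=\psi\,\gamma(v)$, where $\alpha,\gamma:\Hh\to\Hh$ are $\R$-linear. Let $(e_i)$ be the standard basis of $\Hh$. The vanishing of these forms, the condition $|\phi|=1$ and the Dirac equation give respectively
$$v\alpha(v)=\overline{\gamma(v)}\,v,\qquad\Rea\alpha=0,\qquad\sum_ie_i\alpha(e_i)=0.$$
Thus $v\alpha(v)\bar v=|v|^2\overline{\gamma(v)}$. Taking the Euclidean Laplacian in $v$, we obtain
$$2\sum_i\big(e_i\alpha(e_i)\bar v+v\alpha(e_i)\bar e_i+e_i\alpha(v)\bar e_i\big)=12\,\overline{\gamma(v)}.$$
The first sum vanishes by the Dirac equation, and the second by its conjugate. The third equals $4\Rea\alpha(v)=0$. So $\gamma=0$, and then $\alpha=0$. Both $\Sigma^+$ and $\Sigma^-$ are therefore flat on $O'$, and so is the metric. This contradicts the choice of $O'$.
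\end{proof}

From now on the data on $W$ are those given by Lemma \ref{gen}. The map $T$ acts invertibly on the finite dimensional space $H_1(\tY,\R)$. So this space is annihilated by $p(T)$, for some polynomial $p(T)=1+\sum_{j\geq1}p_jT^j$. If $b_1(\tY)=0$ we take $p=1$. Fix $w_1>0$ and put
$$I:=\Big\{w\in(0,w_1]\ \Big|\ \sum_{j\geq1}|p_j|e^{-wj}\leq\tfrac12\Big\}.$$
The goal of the next three sections is the following

\begin{prop}\label{neck}
There are $\ell_0$ and $\theta_0$ such that, for every $\ell\geq\ell_0$:
\begin{enumerate}
\item $\sD$ has a regular weight on $\tY_\ell$.
\item If $w\in I$ and $\nu\geq\theta_0\ell$, every $(a,\phi)\in\K_{w,\nu}$ on $\tY_\ell$ has $\phi=0$.
\end{enumerate}
\end{prop}

Suppose that (2) fails for all $\ell_0$ and $\theta_0$. Then there are $\ell_n\to\infty$, $w_n\in I$ and $\nu_n$ with $\nu_n/\ell_n\to\infty$, together with $(a_n,\phi_n)\in\K_{w_n,\nu_n}$ on $\tY_{\ell_n}$ such that $\phi_n\neq0$. The following lemmas concern this sequence, for large $n$. Their constants are independent of $n$.

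Put $m_n(t):=\|\phi_n\|_{L^2(V_t)}$. By Lemma \ref{loc} (1), $m_n(t)\leq C$. So for fixed $\theta\geq1$ and large $n$, the function $e^{\theta t}m_n(t)$ tends to $0$ at both ends of $\Z$. Let $t_n(\theta)$ be its largest maximum point. It is non-decreasing in $\theta$, and
\begin{equation}\label{max}
m_n(t_n(\theta)+t)\leq e^{-\theta t}\,m_n(t_n(\theta))\qquad\text{for all }t\in\Z.
\end{equation}
After a deck transformation we may assume that $s_n:=t_n(1)$ lies in $(-\ell_n,0]$.

\section{A curvature lemma}

\begin{lemma}\label{curv}
There is $\kappa>0$ such that $|da_n|\leq Ce^{-\kappa(r-s_n)}$ on $\{r\geq s_n\}$. For each $R$, all derivatives of $da_n$ are bounded on $\{r\geq s_n-R\}$, uniformly in $n$.
\end{lemma}

\begin{proof}
By Hodge theory there is $\lambda>0$ such that $|\int_Mb\wedge db|\leq\lambda^{-1}\|db\|^2_{L^2}$ for all 1-forms $b$ on $M$. Put $\kappa:=\min\{\frac14,\frac\lambda{16}\}$. Let $\hat r$ be the continuous function which equals $i\ell_n$ on $W_i$ and is affine in $r$ on the necks. Its slope is at most $2$, and $|\hat r-r|\leq1$.

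Put $f:=2\kappa\min\{\hat r,R'\}$. Since $0<w_n/\ell_n\leq2\kappa$, we have $e^fa_n\in L^2_1$, so we may integrate by parts. The form $df$ is supported on the necks, where it is a function of $r$ times $dr$. Therefore
$$\Big|\int e^{2f}da_n\wedge da_n\Big|=\Big|\int2e^{2f}df\wedge a_n\wedge da_n\Big|\leq\frac{8\kappa}\lambda\int e^{2f}|da_n|^2\leq\frac12\int e^{2f}|da_n|^2.$$
The left hand side is $|\int e^{2f}(|d^+a_n|^2-|d^-a_n|^2)|$. Hence
$$\int e^{2f}|da_n|^2\leq4\int e^{2f}|q(\phi_n)|^2.$$
By Lemma \ref{loc} (1) and (\ref{max}), $\|q(\phi_n)\|_{L^2(V_t)}\leq C\min\{1,e^{-(t-s_n)}\}$. Letting $R'\to\infty$ we get
$$\|da_n\|_{L^2(V_t)}\leq Ce^{-2\kappa(t-s_n)}\qquad\text{for all }t.$$
On a ball of small fixed radius, $a_n$ is gauge equivalent to a coclosed form whose $L^2$ norm is at most $C\|da_n\|_{L^2}$. Lemma \ref{loc} (2) now gives the second claim. The first follows from the interpolation inequality $\|F\|_{\mathscr C^0}\leq C\|F\|^{1/2}_{L^2}\|F\|^{1/2}_{L^2_6}$ on such balls.
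\end{proof}

\begin{coro}\label{limit}
Fix $\theta\geq1$. Along a subsequence, and after gauge transformations, the pairs $\big(A_0+a_n,\ \phi_n/m_n(t_n(\theta))\big)$ converge in $\mathscr C^\infty_{loc}$ to a pair $(A,\psi)$ on the limit $Z$ at $t_n(\theta)$. It satisfies
$$\sD_A\psi=0,\qquad\|\psi\|_{L^2(V_0)}=1,\qquad\|\psi\|_{L^2(V_t)}\leq e^{-\theta t}\quad\text{for all }t\in\Z.$$
\end{coro}

\begin{proof}
Since $t_n(\theta)\geq s_n$, the curvatures are bounded with all derivatives on compact subsets of $Z$. Abelian connections with this property subconverge modulo gauge, by Coulomb gauge fixing on a compact exhaustion (see \cite[Section 5.1]{KM}). The spinors then subconverge by (\ref{max}) and elliptic estimates.
\end{proof}

\section{A holonomy lemma}

Since $M$ may have positive first Betti number, small curvature does not by itself make a connection close to $A_0$. Here we use the hypothesis $b_1(\tY)<\infty$.

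\begin{lemma}\label{hol}
There is an integer $J\geq1$ such that, for every $\theta\geq1$, we have $t_n(\theta)<J\ell_n$ for all large $n$.
\end{lemma}

\begin{proof}
Fix finitely many loops generating $H_1(W_0,\R)$, and let $c$ be one of them. The cycle $p(T)c$ bounds a real 2-chain in $\tY_2$. Stretching the necks gives a chain $S$ in $\tY_{\ell_n}$ with $\partial S=p(T)c$. It has area at most $C\ell_n$, and lies in $\{r\geq-i_0\ell_n\}$ for a fixed integer $i_0\geq0$.

Put $u_i:=\int_{T^ic}a_n$. Stokes's theorem on $T^iS$ and Lemma \ref{curv} give
\begin{equation}\label{rec}
\Big|u_i+\sum_{j\geq1}p_ju_{i+j}\Big|\leq C\ell_ne^{-\kappa\ell_n(i-i_0)}\qquad\text{for }i>i_0.
\end{equation}
Put $\mu_n:=\sup_{i>i_0}e^{w_n(i-i_0-1)}|u_i|$. This number is finite. Indeed $d^*a_n=0$, so $|a_n|$ is controlled locally by $\|a_n\|_{L^2}+\sup|da_n|$; moreover $a_n\in L^{2,w_n}$ and $w_n\leq\kappa\ell_n$. Since $w_n\in I$, (\ref{rec}) gives
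$$\mu_n\leq\tfrac12\mu_n+C\ell_ne^{-\kappa\ell_n}.$$
Hence $\sup_{i>i_0}|u_i|\to0$ as $n\to\infty$.

Put $J:=i_0+2$, and suppose $t_n(\theta)\geq J\ell_n$ along a subsequence. By monotonicity we may assume that $\theta$ is a good rate. Let $(A,\psi)$ on $Z$ be given by Corollary \ref{limit}.

A loop in $Z$ determines loops in $\tY_{\ell_n}$. Each is homologous to a fixed linear combination of the generators in some $W_i$ with $i>i_0$, through a chain of area $O(\ell_n)$ in $\{r\geq\ell_n\}$. So the integrals of $a_n$ along these loops tend to $0$. Thus $\exp\oint(A-A_0)=1$ on every loop of $Z$, and $A$ is gauge equivalent to $A_0$. The existence of $\psi$ now contradicts the goodness of $\theta$.
\end{proof}

\section{A propagation lemma}\label{propag}

\begin{lemma}\label{adv}
Fix $\theta\geq1$. After passing to a subsequence, there are $\theta'>\theta$ and $b_n\in\ell_n\Z$ such that
$$b_n-t_n(\theta)\to\infty\qquad\text{and}\qquad t_n(\theta')\geq b_n-1.$$
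\end{lemma}

\begin{proof}
Write $t_n=t_n(\theta)$ and let $(A,\psi)$ on $Z$ be given by Corollary \ref{limit}. By unique continuation, $\psi$ is not identically zero on some slice $\{r=t_*\}$ of the positive cylindrical end, with $t_*$ a positive integer. Let $b_n$ be the right endpoint of the neck containing $\{r=t_n+t_*\}$. Then $b_n\in\ell_n\Z$ and $b_n-t_n\to\infty$.

In temporal gauge on this neck, the Dirac equation is $\partial_r\phi_n=-B_r\phi_n$, where $B_r$ is self-adjoint and $\|\partial_rB_r\|\leq C\sup_{\{r\}\times M}|da_n|$. With norms taken on the slices, put
$$\Phi_n(r):=-\frac d{dr}\log\|\phi_n\|=\frac{\langle B_r\phi_n,\phi_n\rangle}{\|\phi_n\|^2}.$$
By the Cauchy-Schwarz inequality and Lemma \ref{curv},
$$\Phi_n'=\frac{\langle(\partial_rB_r)\phi_n,\phi_n\rangle-2\|B_r\phi_n\|^2}{\|\phi_n\|^2}+2\Phi_n^2\leq Ce^{-\kappa(r-s_n)}.$$
The numbers $\Phi_n(t_n+t_*)$ converge. So $\Phi_n\leq\Theta$ on $[t_n+t_*,b_n]$, with $\Theta$ independent of $n$; in particular $\|\phi_n\|$ cannot reach zero there. Consequently
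\begin{equation}\label{slow}
m_n(t+1)\geq e^{-\Theta}m_n(t)\qquad\text{for }t_n+t_*+1\leq t\leq b_n-2.
\end{equation}
For the same reason $m_n(t_n+t_*+1)\geq\delta\,m_n(t_n)$, with $\delta>0$ independent of $n$.

Choose $\theta'>\max\{\theta,\Theta\}$ with $e^{\theta'}\delta>1$. We know that $t_n(\theta')\geq t_n$. For $t_n\leq t\leq t_n+t_*$ we have $m_n(t)\leq m_n(t_n)$, so $e^{\theta't}m_n(t)$ is smaller than its value at $t_n+t_*+1$. By (\ref{slow}) it increases strictly from there up to $b_n-1$. Hence $t_n(\theta')\geq b_n-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{neck}]
(2) Apply Lemma \ref{adv} to $\theta=1$, then to the resulting $\theta'$, and so on. The first sequence $b_n$ is non-negative, since $s_n>-\ell_n$. If $b_n$ and $b_n'$ come from consecutive applications, then $b_n'-b_n\to\infty$, so $b_n'\geq b_n+\ell_n$. After $J+2$ applications we obtain a subsequence and a rate $\theta$ with $t_n(\theta)\geq(J+1)\ell_n-1$. This contradicts Lemma \ref{hol}.

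(1) Fix a good rate $\theta$. Suppose that $\theta\ell_n$ is not regular for $\sD$ on $\tY_{\ell_n}$, for some sequence $\ell_n\to\infty$. Then there are solutions $\psi_n\neq0$ of $\sD\psi_n=0$ for which $e^{\theta t}\|\psi_n\|_{L^2(V_t)}$ is periodic in $t$. Normalize $\psi_n$ at a maximum point and pass to the limit there. The limit is a non-zero solution which contradicts the goodness of $\theta$.
\end{proof}

\section{Coercivity}

\begin{proof}[Proof of Theorem \ref{A}]
The second condition implies the first, by Theorem \ref{B} and Lemma \ref{top}.

Assume the first condition. Apply Lemma \ref{gen} to each end, in its metric version for spin ends. Take $w_1$ so large that the sets $I$ of all the ends contain a common interval. If all the $b_1(\tY_e)$ vanish, this interval can be taken to be $(0,w_1]$. Take $\ell$ so large that Proposition \ref{neck} applies to every end. Pull the resulting metrics and connections back to the ends of $X$, and extend them arbitrarily over the compact piece.

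By Lemma \ref{top} and Proposition \ref{neck} (1), on each end the non-regular weights of $P$ and of $\sD$ form a closed discrete set. Choose a regular $w$ in the common interval, and any sufficiently large regular $\nu$. By Proposition \ref{neck} (2) and (\ref{linY}), $\K_{w,\nu}=\{0\}$. Theorem \ref{B} shows that $SW$ is coercive for every $k\geq2$.
\end{proof}

\chapter{Cohomotopy classes}\label{coho}

In this chapter we assume (V1) and (V2), but not (V3). We take $w$ small and $\nu$ regular for $\sD$.

\section{The map over the torus}

We use the following results of \cite[Chapters 2 and 3]{V}, whose proofs do not involve the scalar curvature. The space $\V$ is closed, and $d^+:\V\to L^{2,w}_{k-1}(i\Lambda^2_+)$ is injective with finite dimensional cokernel $\Hh^2_+$, the space of $L^2$ harmonic self-dual forms. The based gauge transformations $u$ with $u^{-1}du\in\Hh^1_w$ act on $\Hh^1_w\simeq H^1(X,i\R)$ through a lattice. We denote the quotient torus by $\mathbb T$.

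These gauge transformations have bounded derivatives, so they act on the spaces $L^{2,\nu}_k$. As in \cite[Chapter 5]{V}, the restriction of $SW$ to $a\in\Hh^1_w\oplus\V$ descends to an $S^1$-equivariant map of Hilbert bundles over $\mathbb T$. By (V2), the injective operators $\sD_z$ with $\Rea z=\nu$ are invertible. So $\sD$ is Fredholm at weight $\nu$, by \cite[Lemma 4.3]{T}. Its compact perturbations $\sD_{A_0+h}$, $h\in\Hh^1_w$, define a class $\ind_\nu\in K(\mathbb T)$.

The construction of \cite{OT}, recalled in \cite[Section 5.1]{V}, applies to a coercive $S^1$-map which differs from its Fredholm linearization by a compact map, and whose restriction to the fixed locus is a fiberwise affine embedding avoiding $0$. We arrange the last property by adding a non-zero element of $\Hh^2_+$ to $SW$. Since $Q$ is compact, Theorem \ref{A} gives

\begin{coro}
Suppose that (V1) and (V2) hold. For the data $(g,A_0,w,\nu)$ of Theorem \ref{A}, the Seiberg-Witten map over $\mathbb T$ is coercive. If $b:=\dim\Hh^2_+>0$, it defines a class in the Okonek-Teleman group $\alpha^{b-1}(\ind_\nu)$.
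\end{coro}

We do not study how this class depends on the choices.

\section{A lower bound for the codimension}

\begin{prop}
If $\Hh^2_+=0$ and $SW$ is coercive in codimension $N$, then
$$N\geq\ind_\C\big[\sD:L^{2,\nu}_k(\Sigma^+)\to L^{2,\nu}_{k-1}(\Sigma^-)\big].$$
\end{prop}

\begin{proof}
Consider the $S^1$-map
$$(SW,\Lambda):\V\times L^{2,\nu}_k(\Sigma^+)\to L^{2,w}_{k-1}(i\Lambda^2_+)\times L^{2,\nu}_{k-1}(\Sigma^-)\times\C^N.$$
It is a compact perturbation of a linear Fredholm map, and preimages of bounded sets are bounded. On the fixed loci it is a linear isomorphism. Finite dimensional approximation \cite[Section 2]{BF} gives an $S^1$-map
$$(\R^m\oplus\C^{n+d})^+\to(\R^m\oplus\C^n)^+,\qquad d=\ind_\C\sD-N,$$
of degree $\pm1$ on the fixed spheres. Such a map exists only if $d\leq0$ \cite[Section 3]{BF}.
\end{proof}

\begin{coro}
For every $N$ there is a metric with a cylindrical end on $\R^4$ such that, for all small $0<w\leq\nu$, the unperturbed map is not coercive in codimension $N$.
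\end{coro}

\begin{proof}
Give the cross-section $S^3$ a Berger metric. Conditions (V1) and (V2) hold. The $L^2$ harmonic 2-forms represent the image of $H^2_c$ in $H^2$ \cite{APS}, so $\Hh^2_+=0$.

By Hitchin's computation \cite{H}, as the Hopf fibers are lengthened, infinitely many eigenvalues of the Dirac operator of $S^3$ cross zero, all in the same direction. By the spectral flow formula, the $L^2$ index of $\sD$ is unbounded in absolute value over those Berger metrics whose Dirac operator is invertible. Reversing the orientation changes its sign, so we can make it larger than $N$. The index is the same for small $\nu$, and the proposition applies.
\end{proof}

In particular, the statement obtained by simply deleting (V3) from Veloso's theorem is false.

\appendix
\chapter{Sobolev multiplications}

Let $U$ be a relatively compact smooth 4-dimensional domain and let $m\geq2$. We have $L^2_1\subset L^4$, $L^3_1\subset L^{12}$, and $L^2_2\subset L^p$ for all $p<\infty$. With the Leibniz rule and H\"older's inequality, these give bounded multiplications
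\begin{equation}\label{mult}
L^2_m\times L^3_{m-1}\to L^2_{m-1},\qquad L^2_m\times L^2_m\to L^3_{m-1},\qquad L^3_m\times L^3_m\to L^2_m.
\end{equation}
The embedding $L^2_k(U)\subset L^3_{k-1}(U)$ is compact. By Ehrling's lemma, for every $\varepsilon>0$,
\begin{equation}\label{ehr}
\|uv\|_{L^2_{k-1}(U)}\leq\|u\|_{L^2_k(U)}\big(\varepsilon\|v\|_{L^2_k(U)}+C_\varepsilon\|v\|_{L^2(U)}\big).
\end{equation}
The same embedding shows that the quadratic part $Q(a,\phi)=(0,-q(\phi),\Gamma(a)\phi)$ is compact from $L^2_k(U)$ to $L^2_{k-1}(U)$. Summing over the sets $U_j$ and using $0<w\leq\nu$, we see that the $F_{k-1}$ norm of $Q(x)$ on $\{\tau\geq t\}\subset X$ is at most $Ce^{-wt}\|x\|^2_{E_k}$. Hence $Q:E_k\to F_{k-1}$ is continuous and maps bounded sets to relatively compact sets.

\end{document}
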